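# Zero-Energy Anyon Solitons in a Uniform Background Field

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We investigate the classical vacuum degeneracy of the symmetric phase of the self-dual Chern-Simons-Higgs model with a uniform background charge. Every sufficiently localized wave function of the lowest Landau level is shown to give an exact solution of zero energy. The wave functions that arise from vacua with $n$ vortices are determined completely, and they depend on $2n+4$ real parameters. We count the rotationally symmetric solitons exactly, for every vorticity and every charge. Finally, we prove that any number of neutral solitons can be superposed at no cost in energy, with arbitrary phases and positions, provided their separations exceed a length independent of their number. This answers a question of Lee and Yi.

## 1 Introduction

Chern-Simons-Higgs theory in three dimensions has a self-dual point, where the energy is bounded by the magnetic flux and the bound is attained by solutions of first-order equations [1]. Its symmetric phase contains q-balls, with or without vortices inside. The rotationally symmetric ones were constructed in Ref. [2] and shown to be determined by their vorticity and flux in Ref. [3]. Solutions with general vortex positions are also known [3,4]. All of them have positive energy.

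Lee and Yi [5] found that self-duality survives a uniform background charge, and that the symmetric phase then changes its character. From a mechanical analogy and numerical profiles, they argued that each vorticity admits one rotationally symmetric soliton of zero charge and zero energy. They asked whether there are other such states, and suggested that many neutral solitons might coexist without interacting. To our knowledge these questions have remained open. The closest other work concerns localized impurities [6], or the nonrelativistic model in a uniform field [7]. In the latter the charge density has a fixed sign, so neutral solitons cannot occur.

The degeneracy turns out to be much larger than the sequence found in Ref. [5]. First, there is a vacuum for every sufficiently localized state of the lowest Landau level, so the vacua depend on an arbitrary entire function of restricted growth. Second, for vacua with finitely many vortices we find exactly which functions occur. The vortex positions are arbitrary, and there are two further complex parameters. Third, the charge of the rotationally symmetric solitons has exactly one turning point for each vorticity. This proves the counting proposed in Ref. [5] and extends it to all charges and vorticities. Fourth, neutral solitons can be superposed exactly, even at nonzero density. Fifth, such superpositions necessarily contain extra vortices.

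In this paper we treat the classical theory, at every positive value of the background charge. All results are derived analytically.

Sec. 2 reviews the model and associates an entire function with each soliton. The vacua are constructed in Sec. 3, together with charged solitons. Sec. 4 counts the rotationally symmetric solitons and establishes a pointwise inequality for the neutral ones. That inequality is used in Sec. 5 to superpose them. Sec. 6 lists some open problems.

## 2 Model

The Higgs field $\phi=fe^{i\theta}/\sqrt2$ and the gauge field are governed by [5]

$$
\mathcal L=\frac\kappa2\epsilon^{\mu\nu\lambda}A_\mu\partial_\nu A_\lambda+|D_\mu\phi|^2-\frac{f^2(f^2-v^2)^2}{8\kappa^2}+\frac{\rho_e}{2\kappa}(f^2-v^2)-\rho_eA_0 . \tag{2.1}
$$

We take $\kappa$, $v^2$ and $\rho_e$ positive. The homogeneous symmetric vacuum has $f=0$ and $F_{12}=\rho_e/\kappa$. Relative to it, the energy and flux obey $E-E_0\ge\frac{v^2}2(\Psi-\Psi_0)$.

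Let us measure lengths in units of $\kappa/v^2$, and set $\rho=f^2/v^2$, $b=2\kappa\rho_e/v^4$ and $z=x^1+ix^2$. As shown in Ref. [5], the configurations that saturate the bound are given, up to gauge, by the solutions of

$$
\Delta\ln\rho=\rho^2-\rho-b+4\pi\sum_a\delta(x-q_a). \tag{2.2}
$$

We call the points $q_a$ vortices; in the convention of Ref. [5] they are anti-vortices. They may coincide, and may be infinite in number as long as they do not accumulate.

By a *soliton* we mean a solution with $0<m<\infty$, where

$$
m=\int\rho\,d^2x,\qquad Q=\int\rho(1-\rho)\,d^2x . \tag{2.3}
$$

Its excess flux is $Q/2$ and its excess energy is $v^2Q/4$. We refer to $Q$ as the charge. A soliton with $Q=0$ lies in the sector of the homogeneous vacuum and has the same energy, so we call it a *vacuum* too. Below, $C$ denotes a constant that may change from line to line.

Every soliton satisfies

$$
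\rho<\rho_+\equiv\tfrac12\left(1+\sqrt{1+4b}\right). \tag{2.4}
$$

To see this, take $\lambda>\rho_+$ and define $R$ by $4/R^2=\lambda^2-\lambda-b$. On the disc $|x-x_0|<R$, the function $\hat\rho=\lambda R^2/(R^2-|x-x_0|^2)$ obeys $\Delta\ln\hat\rho\le\hat\rho^2-\hat\rho-b$. At a maximum of $\rho/\hat\rho$ exceeding one we would have $\Delta\ln(\rho/\hat\rho)>0$, which is impossible. Hence $\rho(x_0)\le\lambda$, and so $\rho\le\rho_+$. The strong maximum principle makes the inequality strict.

Next we introduce the potential

$$
G[g](x)=-\frac1{2\pi}\int\ln\frac{|x-y|}{|y|}\,g(y)\,d^2y,\qquad -\Delta G[g]=g .
$$

If $|g|\le C_0$ and $\int|g|\le C_0R^2$, then

$$
|\nabla G|\le CR,\qquad |G|\le CR^2\ln\Big(2+\frac{|x|}R\Big),\qquad \lim_{|x|\to\infty}\frac{G}{\ln|x|}=-\frac1{2\pi}\int g, \tag{2.5}
$$

with $C$ depending only on $C_0$. By scaling it suffices to check this for $R=1$. The first bound follows by splitting the integral at $|x-y|=1$. The second follows from

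$$
\Big|\ln\frac{|x-y|}{|y|}\Big|\le\ln(1+|x|)+\ln^+\frac1{|y|}+\ln^+\frac1{|x-y|}.
$$

The same inequality gives the limit, by dominated convergence on $|x-y|\ge1$. The region $|x-y|<1$ contributes only $o(\ln|x|)$.

For a soliton, the Laplacian of $\ln\rho+b|z|^2/4-G[\rho-\rho^2]$ is $4\pi\sum_a\delta(x-q_a)$. This function is therefore $\ln|h|^2$ for an entire function $h(z)$ with zeros $q_a$. Thus

$$
\rho=Ke^w,\qquad K=|h|^2e^{-b|z|^2/4},\qquad -\Delta w=\rho(1-\rho),\qquad w=O(\ln|x|). \tag{2.6}
$$

This is the Aharonov-Casher factorization [8], and $K$ is the density of a state in the lowest Landau level of the background field.

Conversely, any solution of Eq. (2.6) with $0<m<\infty$ is a soliton. By Liouville's theorem $w-G[\rho-\rho^2]$ is constant, so

$$
w=\Big(-\frac Q{2\pi}+o(1)\Big)\ln|x| . \tag{2.7}
$$

It also follows that $\rho$ determines $h$ up to a constant factor. We call $h$, modulo this factor, the *datum* of the soliton. Solitons with different data are gauge inequivalent.

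## 3 Vacuum Structure

Which entire functions are the data of vacua? Let us call $h\not\equiv0$ *admissible* if $K\le C\exp(-|z|^\beta)$ for some $\beta>1$. The simplest examples are

$$
h=e^{\sigma z+\tau z^2}\prod_{a=1}^n(z-q_a),\qquad q_a,\sigma,\tau\in\mathbb C,\qquad |\tau|<\frac b8 . \tag{3.1}
$$

For these the quadratic form $B(x)=b|z|^2/4-2\,\mathrm{Re}\,\tau z^2$ is positive definite, since its eigenvalues are $b/4\pm2|\tau|$. We shall establish the following.

**(1)** *For each admissible $h$ there is a number $Q_*(h)\in(0,\infty]$ such that solitons with datum $h$ exist for every charge $Q<Q_*$ and for no charge $Q>Q_*$. In particular, every admissible $h$ is the datum of a vacuum.*

**(2)** *Every soliton with $n<\infty$ vortices and $Q<2\pi(2n+1)$ has a datum of the form (3.1). Hence the data of the vacua with $n$ vortices are exactly the functions (3.1).*

**(3)** *For the data (3.1), $Q_*$ is finite, and the set of charges is exactly $(-\infty,Q_*]$.*

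To prove (1), we minimize a functional above a subsolution. This device [9] was applied to periodic Chern-Simons vortices by Tarantello [10]. The new point is a lower bound on the infinite plane, where a large region of broken phase makes the potential term very negative.

Fix $Q$ and put

$$
\ell=\tfrac12\ln(1+|x|^2),\qquad \mu=\frac{\Delta\ell}{2\pi}=\frac1{\pi(1+|x|^2)^2},\qquad w=\eta-\frac{Q}{2\pi}\ell .
$$

Under stereographic projection, $\mu\,d^2x$ is the normalized area of the sphere. We take $\eta\in H^1(S^2)$ and write $D^2=\int|\nabla\eta|^2$ and $\bar\eta=\int\eta\mu$. The equation for $w$ is the Euler-Lagrange equation of

$$
J[\eta]=\tfrac12D^2+Q\bar\eta+\int\big(\tfrac12\rho^2-\rho\big),\qquad\rho=Ke^w .
$$

We use the Moser-Trudinger inequality [11],

$$
\int e^\eta\mu\le C\exp\big(\bar\eta+D^2/16\pi\big), \tag{3.2}
$$

and its standard consequence that $\eta\mapsto e^\eta$ is compact from $H^1(S^2)$ to every $L^p(S^2)$ with $p<\infty$.

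Suppose we have a smooth function $\underline w=O(1+\ell)$ such that, with $\underline\rho=Ke^{\underline w}$,

$$
-\Delta\underline w\le\underline\rho(1-\underline\rho),\qquad \underline\eta\equiv\underline w+\frac Q{2\pi}\ell\ \text{ is bounded above}. \tag{3.3}
$$

The set $\{\eta\ge\underline\eta\}$ is then nonempty, closed and convex, and $\bar\eta$ is bounded below on it.

Let $\Lambda=1+D+|\bar\eta|$, and choose $\gamma$ with $1/\beta<\gamma<1$. Note that $\rho-\rho^2/4\le\min(1,\rho)\le\rho^{1/\Lambda}$, and that $\rho\le Ce^{\eta-|x|^\beta/2}$. Using the bound $1$ inside the circle $|x|=\Lambda^\gamma$ and the bound $\rho^{1/\Lambda}$ outside, we get

$$
\int\big(\rho-\tfrac14\rho^2\big)\le\pi\Lambda^{2\gamma}+C\sup_{|x|>\Lambda^\gamma}\Big(\mu^{-1}e^{-|x|^\beta/2\Lambda}\Big)\int e^{\eta/\Lambda}\mu\le C\Lambda^{2\gamma}.
$$

The supremum is bounded because $|x|^\beta/\Lambda\ge|x|^{\beta-1/\gamma}$ there, and the last integral is bounded by Eq. (3.2).

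On a closed disc free of vortices, the Jensen and Poincaré inequalities give $\int\rho^2\ge C^{-1}e^{2\bar\eta-C_1D}$. Therefore

$$
J\ge\tfrac12D^2+C^{-1}e^{2\bar\eta-C_1D}-|Q|\Lambda-C\Lambda^{2\gamma}.
$$

As $\Lambda\to\infty$, the first term dominates the negative ones if $\bar\eta\le C_1D$, and the second does so otherwise. Hence $J$ is coercive on $\{\eta\ge\underline\eta\}$ and has a minimizer $\eta$ there.

The constraint does not affect the equation. For $\varphi\in C_c^\infty(\mathbb R^2)$ and $\epsilon>0$, let $\varphi_\epsilon=(\underline\eta-\eta-\epsilon\varphi)^+$. Minimality gives $J'[\eta](\epsilon\varphi+\varphi_\epsilon)\ge0$. Subtracting the inequality (3.3) tested against $\varphi_\epsilon$, we find

$$
J'[\eta]\varphi_\epsilon\le\epsilon\int_{0<\eta-\underline\eta<\epsilon|\varphi|}\Big(|\nabla(\eta-\underline\eta)||\nabla\varphi|+|\rho^2-\rho-\underline\rho^2+\underline\rho||\varphi|\Big)=o(\epsilon).
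$$

Thus $J'[\eta]\varphi\ge0$, and replacing $\varphi$ by $-\varphi$ gives equality. Such test functions are dense in $H^1(S^2)$, so $\eta$ solves a Poisson equation on the whole sphere with a source in $L^2$. It is therefore bounded, and it is smooth on the plane. Testing against a constant gives $\int\rho(1-\rho)=Q$. We have obtained a soliton with datum $h$ and charge $Q$.

It remains to supply $\underline w$. Let $\chi\ge0$ be a smooth function of unit integral, with compact support away from the vortices. Then $G[\chi]=-\ell/2\pi+O(1)$. Take $\underline w=\delta\,G[\chi]-c$, with $c$ so large that $\underline\rho\le1/2$ for all $0<\delta\le1$. For small $\delta$ we have $\delta\chi\le\underline\rho/2\le\underline\rho(1-\underline\rho)$, so Eq. (3.3) holds for every $Q\le\delta$. Moreover, by Eq. (2.7), a soliton of charge $Q_1$ satisfies Eq. (3.3) for every $Q<Q_1$. This proves (1).

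For (2), Eqs. (2.4) and (2.7) show that $K$ is polynomially bounded. Hence $h$ has order at most two. By Hadamard's theorem it is a polynomial of degree $n$ times $e^{\sigma z+\tau z^2}$, and the bound on $K$ requires $|\tau|\le b/8$.

If $|\tau|=b/8$, then $B$ vanishes along a line, and the bound on $K$ forces $\mathrm{Re}\,\sigma z$ to vanish there as well. Far out in a strip of unit width about this line, Eq. (2.7) gives $\rho\ge|x|^{2n-Q/2\pi-o(1)}$. This is not integrable when $Q<2\pi(2n+1)$, which proves (2).

For (3), we first show that $m$ is bounded among the solitons with a given datum (3.1) and $Q\ge0$. Suppose instead that $R_j^2=\int\rho_j\to\infty$. Write $w_j=c_j+G_j$ with $G_j=G[\rho_j-\rho_j^2]$. Eqs. (2.4) and (2.5), applied at a fixed point where $K>0$, give $c_j\le CR_j$.

By Eq. (2.5), a subsequence of $W_j(x)=R_j^{-2}G_j(R_jx)$ converges locally uniformly to a function $W$ of at most logarithmic growth. The bounded functions $\Delta W_j$ converge weakly to $\Delta W$, so $W\in W^{2,2}_{\rm loc}$. We may also assume that $c_j/R_j^2\to c\in[-\infty,0]$. Then, for $x\ne0$,

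$$
R_j^{-2}\ln\rho_j(R_jx)\to c+W(x)-B(x)\le0 .
$$

The left side is at most $C(1+|x|)-B(x)$. Together with Eq. (2.4), this bounds all the functions $\rho_j(R_jx)$ by a single Gaussian. They tend to zero almost everywhere outside the compact set $\Omega=\{c+W=B\}$. Since each has integral one, $\rho_+|\Omega|\ge1$.

Now $\Delta W=\Delta B=b$ almost everywhere on $\Omega$, so

$$
-Q_j/R_j^2=\int\Delta W_j\to b|\Omega|>0 .
$$

This contradicts $Q_j\ge0$. Hence $m$ is bounded, and $Q_*$ is finite because $Q<m$.

Finally, let $Q_j\to Q_*$. By Eq. (2.5), a subsequence of $G_j$ converges locally uniformly, with $|G_j|\le C\ln(2+|x|)$. The numbers $e^{c_j}=m_j/\int Ke^{G_j}$ stay away from zero and infinity. The limit is a soliton of charge $Q_*$, and (3) is proved.

Even without vortices there are new vacua. A soliton that is rotationally symmetric about some point has $\tau=0$, so the vacua with $n=0$ and $0<|\tau|<b/8$ are anisotropic q-balls.

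There are also vacua with a nonzero density of vortices. For a lattice of density $d$, the Weierstrass sigma function times a suitable factor $e^{\tau z^2}$ makes $|h|^2e^{-\pi d|z|^2}$ periodic [12]. By (1), every lattice with $d<b/4\pi$ is exactly the vortex set of a vacuum. No soliton has a vortex density above $b/4\pi$, by Jensen's formula and the polynomial bound on $K$. The threshold is one vortex per flux quantum of the background.

## 4 Rotationally Symmetric Solitons

How many rotationally symmetric solitons carry a given charge? With $u=\ln\rho$ and $n$ vortices at the origin, Eq. (2.2) becomes

$$
(ru')'=-rF,\qquad F=b+\rho-\rho^2,\qquad u=2n\ln r+t+o(1)\quad(r\to0). \tag{4.1}
$$

Here $w=u-2n\ln r+br^2/4$ and $w(0)=t$. Let $I$ be the set of $t$ for which the solution is a soliton. The following statements hold for every $b>0$ and $n\ge0$.

**(4)** *The set $I$ is an interval $(-\infty,t_n)$. Along it, $Q$ rises from $0$ to a nondegenerate maximum $Q_n$ and then falls to $-\infty$, with no other critical point. Thus there is exactly one rotationally symmetric soliton for $Q\le0$, exactly two for $0<Q<Q_n$, one for $Q=Q_n$, and none for $Q>Q_n$.*

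**(5)** *The maximal charge satisfies $Q_n<2\pi(2n+1)+\pi/b$.*

**(6)** *The neutral soliton satisfies $|w'|<\rho$ for all $r>0$.*

We begin with the set $I$. For a soliton, $F>0$ by Eq. (2.4), so $ru'$ decreases strictly and must become negative. Conversely, suppose $\rho<\rho_+$ on $[0,R]$ and $u'(R)<0$. Then $\rho$ keeps decreasing, $F$ stays above a positive constant, and $\rho$ has Gaussian decay. Hence $I$ is open and the decay is locally uniform in $t$. The $t$-derivatives of $w$, which we denote by dots, then grow at most logarithmically. We may therefore differentiate $m$ and $Q$ under the integral sign.

As long as $\rho<1$ we have $w\le t$. So all sufficiently negative $t$ belong to $I$, and $Q\to0^+$ as $t\to-\infty$. Also, $I$ is bounded above, since $F\le b+1/4$ gives $u(1)\ge t-(b+1/4)/4$.

The argument rests on the combinations

$$
y_\pm=r(\rho\mp w'),\qquad Z_\pm=1+ru'\pm r(1-\rho)=2n+1\pm r-\tfrac12br^2\mp y_\pm . \tag{4.2}
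$$

With $\Theta=\int_0^r\rho\,dr$, Eq. (4.1) gives

$$
y_\pm'=\rho Z_\pm,\qquad \big(e^{\pm\Theta}Z_\pm\big)'=e^{\pm\Theta}(\pm1-br). \tag{4.3}
$$

For a soliton $\Theta$ is bounded, and $Z_\pm(0)=2n+1$. Each $Z_\pm$ therefore changes sign exactly once, at a radius $r_\pm$. Consequently $y_\pm$ starts at zero, increases up to $r_\pm$, and then decreases strictly to $\pm Q/2\pi$.

When $Q=0$, both $y_+$ and $y_-$ are thus positive, which is (6). For any $Q$,

$$
\frac Q{2\pi}<y_+(r_+)=2n+1+r_+-\tfrac12br_+^2\le2n+1+\frac1{2b},
$$

which gives (5) once the maximum is known to exist.

Next, $Q\to-\infty$ at any finite endpoint of a component of $I$. Indeed, the limiting solution has $\rho\le\rho_+$ and is not a soliton, so it has $u'\ge0$ everywhere. It follows that it has $y_+\le\rho_+r+2n-br^2/2$, which is arbitrarily negative at large $r$. For the neighbouring solitons, $y_+(R)<0$ implies $Q/2\pi<y_+(R)$.

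We now turn to $\psi=\dot u$. It satisfies

$$
\mathcal H\psi=0,\qquad \mathcal H=-\Delta+2\rho^2-\rho,\qquad\psi(0)=1,\qquad \lim_{r\to\infty}r\psi'=-\frac{\dot Q}{2\pi}. \tag{4.4}
$$

Beyond some radius $R$, locally uniform in $t$, the same equation has a positive solution $\psi_1\to1$ whose derivative has Gaussian decay. Its Wronskian with $\psi$ gives

$$
\Big(\frac\psi{\psi_1}\Big)'=-\frac{\dot Q}{2\pi r\psi_1^2}\qquad(r\ge R). \tag{4.5}
$$

If $\dot Q\ne0$, then $\psi$ eventually has the sign of $-\dot Q$. If $\dot Q=0$, then $\psi$ tends to a nonzero constant and $\psi'$ has Gaussian decay. We need three facts about $\psi$.

*First, if $Q\le0$, then $\psi>0$ and $\dot Q<0$.*

In this case $y_->0$ everywhere, while $y_+$ is positive up to a radius $r_2\in(r_+,\infty]$ and negative beyond it. Put $\Phi=\exp\int_0^r\min(w',\rho)\,dr$. Then $|\Phi'|\le\rho\Phi$, and

$$
\frac{\mathcal H\Phi}{\Phi}=\frac{y_+y_-}{r^2}\quad(r<r_2),\qquad \frac{\mathcal H\Phi}\Phi=-\frac{\rho Z_+}r\quad(r>r_2).
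$$

Both expressions are positive. The Wronskian $r(\psi'\Phi-\psi\Phi')$ starts at zero and has derivative $r\psi\mathcal H\Phi$. So $\psi/\Phi$ increases, $\psi$ never vanishes, and the limit $-\Phi(\infty)\dot Q/2\pi$ of the Wronskian is positive.

This rules out a component of $I$ with a finite left endpoint, since $Q$ would have to increase from $-\infty$ there. Hence $I=(-\infty,t_n)$, and each $Q\le0$ occurs exactly once.

*Second, if $\psi>0$ and $\dot Q=0$, then $\ddot Q<0$.*

Fixing the direction of every turning point is a familiar route to exact multiplicity [13]. Here the direction follows from Eq. (4.3). Its $t$-derivative gives

$$
\big(e^{\pm\Theta}\dot y_\pm\big)'=e^{\pm\Theta}\rho\psi Z_\pm,\qquad \dot y_\pm=r(\rho\psi\mp\psi').
$$

Each function $e^{\pm\Theta}\dot y_\pm$ vanishes at both ends, and first rises and then falls. Thus $|\psi'|<\rho\psi$. Now differentiate Eq. (4.4) in $t$, multiply by $\psi$ and integrate:

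$$
\frac{\psi(\infty)\ddot Q}{2\pi}=\int_0^\infty(\rho-4\rho^2)\psi^3\,r\,dr=2\int_0^\infty\psi\,(\psi'^2-\rho^2\psi^2)\,r\,dr<0 .
$$

The second equality uses $(\rho-2\rho^2)\psi=-\Delta\psi$ and an integration by parts.

*Third, if $\psi$ has exactly one zero $r_1$ and $\dot m\ge0$, then $\dot m>0$ and $\dot Q>0$.*

This step is the analogue of the nodal analysis of Ref. [3] for $b=0$. Eq. (4.5) already gives $\dot Q\ge0$. Define

$$
M=r^2(u'\psi'+F\psi),\qquad S=M+2ru'\psi,\qquad T=M-br^2\psi+r\psi',\qquad\xi=\frac{r\psi}{u'} .
$$

From Eqs. (4.1) and (4.4),

$$
M'=2rF\psi,\qquad S'=2ru'\psi',\qquad T'=r\rho\psi-br^2\psi',\qquad\xi'=\frac S{ru'^2}. \tag{4.6}
$$

Since $M(0)=0$, we have $M>0$ on $(0,r_1]$. As $\psi'(r_1)<0$, this gives $u'(r_1)<0$. So $r_1>r_0$, where $r_0$ is the point at which $\rho$ is largest.

On $(r_1,\infty)$, the derivative $(r\psi')'$ has the sign of the increasing function $1-2\rho$. Thus $r\psi'$ starts negative, possibly decreases, and then increases strictly to $-\dot Q/2\pi\le0$. Therefore $\psi'<0$ on $[r_1,\infty)$. By Eq. (4.6), $S$ is positive, and $\xi$ is increasing, both on $(0,r_0)$ and on $[r_1,\infty)$.

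For $0<s<\rho(r_0)$, let $r_L<r_0<r_R$ be the radii where $\rho=s$, and put $\nu(s)=\xi(r_L)-\xi(r_R)$. The first term is omitted if $n=0$. Then $\nu$ is positive for $s>\rho(r_1)$ and strictly increasing for $s<\rho(r_1)$. So there is a number $s_*\ge0$ with $(s-s_*)\nu(s)>0$ almost everywhere. Changing variables from $r$ to $\rho$,

$$
\int_0^\infty(\rho-s_*)\rho\psi\,r\,dr=\int_0^{\rho(r_0)}(s-s_*)\nu(s)\,ds>0 .
$$

This says that $\dot Q<(1-2s_*)\dot m$. Since $\dot Q\ge0$, we have $\dot m\neq0$, and hence $\dot m>0$.

Suppose now that $\dot Q=0$, so that $T(\infty)=0$. Let $r_3\in[0,r_1)$ be the last zero of $\psi'$. Integrating $T'$ gives

$$
\int_{r_3}^\infty\rho\psi\,r\,dr=b\int_{r_3}^\infty r^2\psi'\,dr-\big[r^2\rho(1-\rho)\psi\big]_{r=r_3}. \tag{4.7}
$$

If $r_3=0$, this contradicts $\dot m>0$. If $r_3>0$, then $(r\psi')'\le0$ at $r_3$. Hence $\rho(r_3)\le1/2$, and the right side of Eq. (4.7) is negative.

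We must also have $r_3\ge r_0$. Otherwise $\rho<1/2$ on $(0,r_3)$, and $r\psi'$ would decrease strictly from zero there. So $\rho$ decreases on $(r_3,\infty)$ and $\rho(r_1)<1/2$. Integrating Eq. (4.4) over this range,

$$
0=\int_{r_3}^\infty(1-2\rho)\rho\psi\,r\,dr<\big(1-2\rho(r_1)\big)\int_{r_3}^\infty\rho\psi\,r\,dr<0 .
$$

This contradiction proves the third fact.

To finish, let $I_0$ consist of those $t\in I$ for which either $\psi$ has no zero, or $\psi$ has exactly one zero and both $\dot m$ and $\dot Q$ are positive. It is nonempty by the first fact.

The set $I_0$ is closed in $I$. Zeros of $\psi$ are simple and persist under small changes of $t$, so a limit point has at most one. If it has one, the third fact applies.

The set $I_0$ is also open. We have $\dot m>0$ near any of its points. Take $R$ in Eq. (4.5) beyond the zero of $\psi$, if there is one, so that the number of zeros in $[0,R]$ is locally constant. If that number is zero, Eq. (4.5) allows at most one zero beyond $R$, and only when $\dot Q>0$. If it is one, the inequalities $\psi(R)<0$ and $\dot Q>0$ persist and exclude another zero.

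Hence $I_0=I$. At every critical point of $Q$ we therefore have $\psi>0$, so by the second fact each is a nondegenerate maximum. There can be only one, and (4) follows.

## 5 Multi-Solitons

Can many neutral solitons be present at once? Adding the densities, or the Higgs fields, does not give a solution. However, the data form a linear space, and we can add those instead.

Write the neutral soliton of vorticity $n$ as

$$
\rho^{(n)}=a_n^2r^{2n}e^{-br^2/4}e^{w^{(n)}},\qquad w^{(n)}(\infty)=0,\qquad a_n>0 .
$$

Given centers $z_j$, vorticities $n_j$ and phases $\alpha_j$, let $\rho_j$ and $w_j$ be the translates of $\rho^{(n_j)}$ and $w^{(n_j)}$ to $z_j$. Put

$$
h=\sum_jh_j,\qquad h_j=a_{n_j}e^{i\alpha_j}(z-z_j)^{n_j}\exp\Big(\frac b4\bar z_jz-\frac b8|z_j|^2\Big). \tag{5.1}
$$

Then $\rho_j=K_je^{w_j}$ with $K_j=|h_j|^2e^{-b|z|^2/4}$. For finitely many distinct centers $h$ is admissible, so (1) already gives a vacuum at any separation. At large separation we can say much more.

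**(7)** *Given $b>0$ and $n_0$, there are constants $L_0$ and $C$ with the following property. Take any finite or infinite set of centers at mutual distances at least $L\ge L_0$, any vorticities $n_j\le n_0$, and any phases. Then Eq. (2.6), with $h$ as in Eq. (5.1), has a bounded solution $w$ for which*

$$
\Big|\rho-\sum_j\rho_j\Big|\le Ce^{-bL^2/80}\sum_je^{-b|z-z_j|^2/20}. \tag{5.2}
$$

*For finitely many centers its excess energy is exactly zero. For infinitely many, its excess energy per unit area is zero.*

**(8)** *Fix $N\ge2$ and the vorticities $n_1,\dots,n_N$. Suppose a sequence of solitons satisfies $\int|\rho-\sum_{j=1}^N\rho_j|\to0$, with centers whose mutual distances tend to infinity. Then the number of vortices tends to infinity.*

In proving (7), all constants depend only on $b$ and $n_0$. Let

$$
g_j=e^{-b|z-z_j|^2/20},\qquad\Gamma=\sum_jg_j,\qquad\varepsilon=e^{-bL^2/80}.
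$$

For $L\ge1$ the sum $\sum_kg_k^{1/2}$ is uniformly bounded, and $g_jg_k\le\varepsilon^2$ for $j\ne k$. Hence

$$
\sum_{j\ne k}g_j^2g_k\le C\varepsilon\Gamma . \tag{5.3}
$$

By (6), the functions $K_j^{1/2}$, $\rho_j$ and $|w_j|$ are all at most $Cg_j^2$. In particular, the series (5.1) converges locally uniformly.

We must solve $\mathcal E[w]\equiv-\Delta w+K^2e^{2w}-Ke^w=0$. As an approximation take $w^0=\sum_jw_j$ and $\rho^0=Ke^{w^0}$. Then

$$
\rho^0-\sum_j\rho_j=\Big(K-\sum_jK_j\Big)e^{w^0}+\sum_j\rho_j\big(e^{w^0-w_j}-1\big),
$$

and $|K-\sum_jK_j|\le\sum_{j\ne k}(K_jK_k)^{1/2}$. Eq. (5.3) therefore gives

$$
\Big|\rho^0-\sum_j\rho_j\Big|+\Big|(\rho^0)^2-\sum_j\rho_j^2\Big|+\big|\mathcal E[w^0]\big|\le C\varepsilon\Gamma . \tag{5.4}
$$

To remove this error uniformly in the number of solitons, we construct a positive barrier. Let $\mathcal H_j=-\Delta+2\rho_j^2-\rho_j$. By (6),

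$$
\mathcal H_je^{w_j}=e^{w_j}\big(\rho_j^2-|\nabla w_j|^2\big)>0\qquad(z\ne z_j). \tag{5.5}
$$

Fix a smooth radial function equal to $-r^2$ near the origin and to $-e^{-br^2/20}$ at large $r$, and let $\zeta_j$ be its translate to $z_j$. Direct differentiation shows that $\mathcal H_j\zeta_j\ge g_j$ both near $z_j$ and far from it. On the compact annulus that remains, the expression (5.5) has a positive lower bound. So for a small fixed $\delta>0$, the function $\Phi_j=e^{w_j}+\delta\zeta_j$ satisfies

$$
\mathcal H_j\Phi_j\ge\delta g_j,\qquad\Phi_j\ge\delta,\qquad|\Phi_j-1|\le Cg_j .
$$

Because the solitons are neutral, all these functions tend rapidly to the same constant. We can therefore join them into $\Phi=1+\sum_j(\Phi_j-1)$. At any point, all centers but the nearest are at least $L/2$ away, so $\delta/2\le\Phi\le C$ for large $L$. With $\mathcal H^0=-\Delta+2(\rho^0)^2-\rho^0$, Eqs. (5.3) and (5.4) give, for large $L$,

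$$
\mathcal H^0\Phi=\sum_j\mathcal H_j\Phi_j+\sum_{j\ne k}(2\rho_j^2-\rho_j)(\Phi_k-1)+O(\varepsilon\Gamma)\ge\frac\delta2\,\Gamma .
$$

Since $\rho^0\le C\Gamma$, for constants $|s|\le1$ we have

$$
\mathcal E[w^0+s\Phi]=s\,\mathcal H^0\Phi+O\big((\varepsilon+s^2)\Gamma\big).
$$

Choose $C_2$ large, and then $L_0$ large. It follows that $w^0+C_2\varepsilon\Phi$ is a supersolution and $w^0-C_2\varepsilon\Phi$ is a subsolution. On every disc, monotone iteration gives a solution between them. Interior elliptic estimates let us pass to a limit on the whole plane, with $|w-w^0|\le C\varepsilon$. Together with Eq. (5.4), this proves Eq. (5.2).

For finitely many centers $\rho$ is integrable and $w$ is bounded, so $Q=0$ by Eq. (2.7). For infinitely many, the excess energy density of a self-dual configuration is a linear combination of $\rho(1-\rho)=-\Delta w$ and the surface term $\Delta\rho$ [5]. Both $w$ and $\rho$ are bounded. The integral of this density against a smooth cutoff $\chi(x/R)$ therefore stays bounded as $R\to\infty$, while the area grows as $R^2$. This proves (7).

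For $N$ centers, the terms of Eq. (5.1) have distinct exponents. The datum thus determines the positions and the relative phases, so these are $3N-1$ independent parameters of the vacuum. For $N\ge2$, $h$ has order one and is not a polynomial times a single exponential. By Hadamard's theorem it has infinitely many zeros.

Statement (8) says that no other construction can keep the number of vortices bounded. Suppose that number is bounded along a subsequence, and put $z_1=0$. By the gradient bound in Eq. (2.5), $\nabla w\to\nabla w_1$ locally uniformly. With the normalization $w(0)=w_1(0)$, we get $K\to K_1$ in $L^1_{\rm loc}$. A subsequence of the data then converges locally uniformly to a nonzero multiple of $z^{n_1}$.

As in the proof of (2), each datum is a polynomial of bounded degree times $e^{\sigma z+\tau z^2}$. By Hurwitz's theorem, $n_1$ of its zeros tend to the origin and the rest tend to infinity. It follows that $\sigma,\tau\to0$, and that eventually $K\le Ce^{-b|z|^2/5}$. Eq. (2.5) also gives $w\le C\ln(2+|x|)$. So $\rho$ has a uniform Gaussian bound about $z_1$, which contradicts the presence of the soliton at $z_2$.

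## 6 Conclusion

We have shown that the classical vacua of the symmetric phase include one for every sufficiently localized state of the lowest Landau level. For finitely many vortices we found all the data that occur. We also counted the rotationally symmetric solitons at every charge, and proved that the neutral ones can be superposed exactly. Since the separation required does not depend on their number, the number of flat directions grows in proportion to the area.

Several classical questions remain. We have not determined how many vacua share a given datum, and hence the full geometry of the space of vacua. Data with infinitely many zeros and slower decay are not covered, nor is the borderline $|\tau|=b/8$ at charges $Q\ge2\pi(2n+1)$. It would also be interesting to add the Maxwell term, as in the second model of Ref. [5].

Nothing here decides whether quantum corrections lift the degeneracy. The positions and phases in Eq. (5.1) are natural collective coordinates for that problem.
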